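# AN ELEMENTARY PROOF OF THE CUBE-ROOT LIMIT FOR SPLIT POINTS IN DECISION TREES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Banerjee and McKeague on the joint limit law of the split point and the two levels of a least squares stump. An exact identity reduces the problem to maximizing a two-sided random walk with parabolic drift. Kolmogorov's inequality and the classical invariance principle then suffice, and no entropy calculation is needed. The same argument gives the limits of the associated residual sums of squares. We also show that positivity of the drift constant, which the original statement presupposes, does not follow from its other conditions.

*Key words and phrases.* CART, Chernoff's distribution, cube-root asymptotics, invariance principle, split point.

**1. Introduction.** A regression tree (CART) is grown by repeatedly fitting a stump, a step function with one jump. When the regression curve is smooth, the fitted jump estimates the split point of the best approximating stump. Bühlmann and Yu [4] found that it does so at rate $n^{1/3}$. Banerjee and McKeague [2] showed that the fitted levels converge just as slowly, and that this alters the limit law of the split point. Their Theorem 2.1 gives the joint limit of all three estimators.

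The proof in [2] treats the estimators as a three-dimensional $M$-estimator. It bounds the covering numbers of three function classes, applies a uniform-entropy maximal inequality and a rate theorem, and invokes a central limit theorem for classes that change with $n$. The levels are eliminated only at the end, by partially minimizing a quadratic form. The general cube-root theorem of Kim and Pollard [9] rests on similar machinery. Later work has enlarged the model. Song, Banerjee and Kosorok [11] let the curve approach a step as $n$ grows, and Yu [13] studies misspecified threshold regression with population criteria of varying flatness.

In this paper the levels are eliminated at the start. The resulting criterion is exactly a cumulative sum plus two squares, up to a constant. The squares are deterministic to the required order and only change the drift. Given the design, the noise in the cumulative sum is an ordinary random walk. We know of no earlier proof of the theorem by such elementary means. Ours includes consistency of the three-parameter estimator, which is not spelled out in [2].

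Several ingredients are borrowed. The profiled criterion is the usual CART gain [3], studied by Ishwaran [8], who also treats consistency, and by Klusowski [10]. Profiling followed by a maximal inequality and an invariance principle is familiar from the change-point work of Bai [1] and Hansen [6], where estimating the levels does not affect the limit. The dyadic bound and the comparison of suprema in Lemma 4.1 are standard; see [9] and [12], Section 3.2.

Section 2 states the results, Section 3 discusses the case of zero drift, and Section 4 contains the proofs.

**2. Limit theorems for the least squares stump.** Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a real pair $(X,Y)$ with $EY^2<\infty$, where $X$ has density $p$ and distribution function $F$. Put $f(x)=E(Y|X=x)$, $\varepsilon=Y-f(X)$ and $\sigma^2(x)=E(\varepsilon^2|X=x)$. The target is

$$(\beta_l^0,\beta_u^0,d^0)=\arg\min_{\beta_l,\beta_u,d}E[Y-\beta_l1(X\le d)-\beta_u1(X>d)]^2.\tag{2.1}$$

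It is estimated by any measurable minimizer $(\hat\beta_l,\hat\beta_u,\hat d_n)$ of

$$S_n(\beta_l,\beta_u,d)=\sum_{i=1}^n[Y_i-\beta_l1(X_i\le d)-\beta_u1(X_i>d)]^2.$$

We work under the assumptions of [2].

CONDITIONS.

(A1) Exactly one triple attains the minimum in (2.1), and its two levels differ.

(A2) The function $f$ is continuous, is $C^1$ on an open set $N\ni d^0$, and has $f'(d^0)\ne0$.

(A3) On $N$, the density $p$ is positive and $C^1$.

(A4) The restriction of $\sigma^2$ to $N$ is continuous.

(A5) $\lim_{\eta\to\infty}\sup_{x\in N}E[\varepsilon^21(|\varepsilon|>\eta)|X=x]=0$.

Define $a=\{\sigma^2(d^0)p(d^0)\}^{1/2}$, $b_0=|f'(d^0)|p(d^0)/2$ and

$$b=b_0-\frac{|\beta_l^0-\beta_u^0|\,p(d^0)^2}{8}\left(\frac1{F(d^0)}+\frac1{1-F(d^0)}\right),$$

$$c_1=\frac{p(d^0)(\beta_u^0-\beta_l^0)}{2F(d^0)},\qquad c_2=\frac{p(d^0)(\beta_u^0-\beta_l^0)}{2(1-F(d^0))}.$$

Let $W$ be standard two-sided Brownian motion, and set $Q(t)=aW(t)-bt^2$.

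THEOREM 2.1. *Under* (A1)–(A5) *we have $b\ge0$, and whenever $b>0$,*

$$n^{1/3}(\hat\beta_l-\beta_l^0,\ \hat\beta_u-\beta_u^0,\ \hat d_n-d^0)\xrightarrow{d}(c_1,c_2,1)\arg\max_tQ(t).$$

In [2] the inequality $b>0$ is written into the definition of the limit. Section 3 shows that it must be read as a hypothesis. No case is lost, because $\arg\max_tQ(t)$ is undefined when $b=0$.

*Residual sums of squares.* Let $(\tilde\beta_l,\tilde\beta_u)$ minimize $S_n(\cdot,\cdot,d^0)$. The statistics introduced in [2] for confidence sets, evaluated at the true parameter, are

$$\begin{aligned}
\mathrm{RSS}_0&=S_n(\beta_l^0,\beta_u^0,d^0)-\min S_n,\\
\mathrm{RSS}_1&=S_n(\tilde\beta_l,\tilde\beta_u,d^0)-\min S_n,\\
\mathrm{RSS}_2&=S_n(\tilde\beta_l,\tilde\beta_u,d^0)-\min_dS_n(\tilde\beta_l,\tilde\beta_u,d).
\end{aligned}$$

A few more lines give Theorems 2.2 and 2.3 of [2], which we state together.

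THEOREM 2.2. *Under* (A1)–(A5),

$$n^{-1/3}\mathrm{RSS}_2\xrightarrow{d}2|\beta_l^0-\beta_u^0|\max_t\{aW(t)-b_0t^2\}.$$

*When $b>0$, both $n^{-1/3}\mathrm{RSS}_0$ and $n^{-1/3}\mathrm{RSS}_1$ converge in distribution to $2|\beta_l^0-\beta_u^0|\max_tQ(t)$.*

**3. An example with zero drift.** The proof in [2] infers quadratic growth of the risk from uniqueness of its minimizer. This inference can fail. Let $X\sim\mathrm{Unif}[-1,1]$ and $Y=-X-2X^3+\varepsilon$, with $\varepsilon\sim N(0,1)$ independent of $X$. Then $EY=0$, and $E[Y1(X\le d)]=(1-d^2)(2+d^2)/4$ for $|d|\le1$. The best stump that jumps at $d\in[-1,1]$ therefore has risk

$$EY^2-\tfrac14(1-d^2)(2+d^2)^2=EY^2-1+\tfrac34d^4+\tfrac14d^6,$$

while for other $d$ its risk is $EY^2$. So (A1)–(A5) hold with $(\beta_l^0,\beta_u^0,d^0)=(1,-1,0)$, and yet $b=\frac14-\frac14=0$. In such a case no cube-root limit exists.

PROPOSITION 3.1. *Under* (A1)–(A5), *if $b=0$ and $a>0$, then $n^{1/3}|\hat d_n-d^0|\to\infty$ in probability.*

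**4. Proofs.** Write $P$ for expectation under the law of $(X,Y)$, $\mathbb P_n$ for the sample average, and $F_n$ for the empirical distribution function of the $X_i$. We use Kolmogorov's maximal inequality, the bound $\|F_n-F\|_\infty=O_p(n^{-1/2})$, and two further classical facts.

(F1) *The invariance principle* ([5]; [7], Theorem 3.2). For each $n$, let $(\xi_{nk},\mathcal F_{nk})_{k\ge1}$ be square integrable martingale differences. Let $k_n(s)$, $s\ge0$, be finite stopping times, nondecreasing and right-continuous in $s$, with $k_n(0)=0$. Suppose that $a>0$ and that, for all $s,\eta>0$,

$$\sum_{k\le k_n(s)}E(\xi_{nk}^2|\mathcal F_{n,k-1})\xrightarrow{p}a^2s,\qquad\sum_{k\le k_n(s)}E[\xi_{nk}^21(|\xi_{nk}|>\eta)|\mathcal F_{n,k-1}]\xrightarrow{p}0.$$

Then $\sum_{k\le k_n(\cdot)}\xi_{nk}\xrightarrow{d}aW$ in $D[0,\infty)$.

(F2) For $a\ge0$ and $\kappa>0$, the process $aW(t)-\kappa t^2$ almost surely attains its maximum at exactly one point ([9], Lemma 2.6, gives uniqueness).

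*Normalization.* Replace $X$ by $X-d^0$ and $Y$ by $\{Y-(\beta_l^0+\beta_u^0)/2\}/\gamma$, where $\gamma=(\beta_l^0-\beta_u^0)/2$. This divides $a,b,b_0$ by $|\gamma|$, divides $c_1,c_2$ and the errors in the levels by $\gamma$, and divides sums of squares by $\gamma^2$. The conditions and assertions are unaffected, so we assume throughout that

$$(\beta_l^0,\beta_u^0,d^0)=(1,-1,0).$$

Fix $r>0$ with $[-r,r]\subset N$. By (A3), $F$ is bounded away from $0$ and $1$ on this interval. Every $O_p$ bound involving $d$ holds with a single $O_p(1)$ factor for all $|d|\le r$. Terms written $o(d)$ or $o(d^2)$ are nonrandom and free of $n$.

PROOF OF THEOREM 2.1. For $d\in[-\infty,\infty]$ let $G_n(d)=\mathbb P_n[Y1(X\le d)]$. With $0/0=0$, put

$$l_n=\frac{G_n}{F_n},\qquad u_n=\frac{\mathbb P_nY-G_n}{1-F_n},\qquad\Gamma_n=F_nl_n^2+(1-F_n)u_n^2.$$

For fixed $d$, the levels $l_n(d),u_n(d)$ minimize $S_n$, and the minimum is $n\{\mathbb P_nY^2-\Gamma_n(d)\}$. Hence $\hat d_n$ maximizes $\Gamma_n$. Expanding the squares verifies the identity on which the proof rests:

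$$\Gamma_n=4G_n+R_n-2\mathbb P_nY-1,\qquad R_n=F_n(l_n-1)^2+(1-F_n)(u_n+1)^2.\tag{4.1}$$

Define $G,l,u,\Gamma,R$ in the same way from $P$; they satisfy the same identity. By (A1), $l(0)=1$, $u(0)=-1$, and $0$ is the only real maximizer of $\Gamma$. It is also the only maximizer on $[-\infty,\infty]$, since $\Gamma(\pm\infty)=(PY)^2=(2F(0)-1)^2<1=\Gamma(0)$.

*Step 1: consistency.* The monotone functions $F_n$ and $\mathbb P_n[Y^\pm1(X\le\cdot)]$ converge pointwise on $[-\infty,\infty]$ to continuous limits, hence uniformly, almost surely. So $F_nl_n^2\to Fl^2$ uniformly on $\{F\ge\eta\}$ for each $\eta>0$. On $\{F<\eta\}$, the Cauchy–Schwarz inequality gives

$$F_nl_n^2\le\mathbb P_n[Y^21(F(X)<\eta)],\qquad Fl^2\le P[Y^21(F(X)<\eta)].$$

The first bound converges almost surely to the second, which tends to $0$ with $\eta$. Thus $Fl^2$ is continuous on $[-\infty,\infty]$ and is the uniform limit of $F_nl_n^2$. The other term of $\Gamma_n$ is symmetric. So $\Gamma_n$ converges uniformly to $\Gamma$, a continuous function with a unique maximizer on a compact space. It follows that $\hat d_n\to0$ almost surely.

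*Step 2: the drift.* On $N$ we have $G'=fp$, $l'=(f-l)p/F$ and $u'=(u-f)p/(1-F)$. In particular $R(d)=O(d^2)$, so (4.1) gives $0=\Gamma'(0)=4f(0)p(0)$. Hence $f(0)=0$, and

$$l(d)=1+c_1d+o(d),\qquad u(d)=-1+c_2d+o(d).\tag{4.2}$$

Since $R\ge0=R(0)$, (4.1) shows that $G$ too has its unique maximum on $[-\infty,\infty]$ at $0$. Therefore $G''(0)=f'(0)p(0)\le0$, and

$$G(d)-G(0)=-b_0d^2+o(d^2).\tag{4.3}$$

By (4.2), $R(d)/d^2\to F(0)c_1^2+(1-F(0))c_2^2=4(b_0-b)$ as $d\to0$. Consequently

$$\Gamma(d)-\Gamma(0)=-4bd^2+o(d^2),\tag{4.4}$$

and $b\ge0$ because $0$ maximizes $\Gamma$.

*Step 3: the noise.* Let

$$M_n(d)=\mathbb P_n[\varepsilon\{1(X\le d)-1(X\le0)\}].$$

Given $X_1,\dots,X_n$, the values of $M_n$ on either side of $0$ are partial sums of independent centered variables. Apply Kolmogorov's inequality on each side and average over the design. For all $h,\lambda>0$ this gives

$$\Pr\Big(\sup_{|d|\le h}|M_n(d)|\ge\lambda\Big)\le\frac1{n\lambda^2}\int_{-h}^h\sigma^2p\le\frac{Ch}{n\lambda^2}.\tag{4.5}$$

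One constant $C$ serves for all $h$, because $\sigma^2p$ is integrable and is bounded near $0$.

Now write $Y=\varepsilon+f(X)$ and integrate by parts, using $f(0)=0$:

$$\begin{aligned}(G_n-G)(d)-(G_n-G)(0)&=M_n(d)+f(d)(F_n-F)(d)-\int_0^d(F_n-F)f'\\&=M_n(d)+O_p(n^{-1/2}|d|).\end{aligned}\tag{4.6}$$

By Chebyshev's inequality, $(G_n-G)(0)$ and $\mathbb P_nY-PY$ are $O_p(n^{-1/2})$. By (4.5) and (4.6), so is $(G_n-G)(d)$. Therefore

$$l_n(d)-l(d)=O_p(n^{-1/2}),\qquad u_n(d)-u(d)=O_p(n^{-1/2}).\tag{4.7}$$

Put $\rho_n(d)=n^{-1/2}|d|+n^{-1}$. By (4.2) and (4.7),

$$F_n(l_n-1)^2-F(l-1)^2=F_n(l_n-l)^2+2F_n(l_n-l)(l-1)+(F_n-F)(l-1)^2$$

is $O_p(\rho_n(d))$. The second square is handled identically, so $R_n(d)-R(d)=O_p(\rho_n(d))$. Combining this with (4.1), (4.4) and (4.6) yields

$$\tfrac14\{\Gamma_n(d)-\Gamma_n(0)\}=M_n(d)-bd^2+o(d^2)+O_p(\rho_n(d)).\tag{4.8}$$

*Step 4: conclusion.* If $b>0$, Lemma 4.1 below, applied to $\Gamma_n/4$, gives $n^{1/3}\hat d_n\xrightarrow{d}\arg\max_tQ(t)$. With probability tending to one, $|\hat d_n|\le r$ and $0<F_n(\hat d_n)<1$, so that $\hat\beta_l=l_n(\hat d_n)$ and $\hat\beta_u=u_n(\hat d_n)$. Then (4.2) and (4.7) give

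$$n^{1/3}(\hat\beta_l-1,\ \hat\beta_u+1,\ \hat d_n)=(c_1,c_2,1)\,n^{1/3}\hat d_n+o_p(1).\qquad\square$$

It remains to locate the maximum of a random walk with parabolic drift.

LEMMA 4.1. *Let $\kappa>0$, and let $H_n$ be right-continuous random step functions on $\mathbb R$ such that*

$$H_n(d)-H_n(0)=M_n(d)-\kappa d^2+o(d^2)+O_p(\rho_n(d)).$$

*Suppose that $d_n$ maximizes $H_n$ and $d_n\xrightarrow{p}0$. Then, with $Z(t)=aW(t)-\kappa t^2$,*

$$n^{1/3}d_n\xrightarrow{d}\arg\max_tZ(t),\qquad n^{2/3}\{H_n(d_n)-H_n(0)\}\xrightarrow{d}\max_tZ(t).$$

PROOF. Set $t_n=n^{1/3}d_n$, $W_n(t)=n^{2/3}M_n(tn^{-1/3})$ and $Z_n(t)=n^{2/3}\{H_n(tn^{-1/3})-H_n(0)\}$. For $|t|\le rn^{1/3}$ the hypothesis reads

$$Z_n(t)=W_n(t)-\kappa t^2+t^2\omega(tn^{-1/3})+O_p(n^{-1/6}|t|+n^{-1/3}),\tag{4.9}$$

where $\omega(d)\to\omega(0)=0$ as $d\to0$.

*Tightness.* We have $Z_n(t_n)\ge0$ and $\omega(d_n)\xrightarrow{p}0$. So, outside an event of probability $o(1)$, (4.9) shows that $|t_n|\ge1$ implies $W_n(t_n)\ge\kappa t_n^2/2$. Split according to $2^j<|t_n|\le2^{j+1}$ and use (4.5). For every integer $J\ge0$,

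$$\limsup_n\Pr(|t_n|>2^J)\le\sup_n\sum_{j\ge J}\Pr\Big(\sup_{|t|\le2^{j+1}}|W_n(t)|\ge\frac{\kappa4^j}{2}\Big)\le\frac{8C}{\kappa^2}\sum_{j\ge J}8^{-j}.$$

Hence $t_n=O_p(1)$.

*The local limit.* Fix $K>0$. We claim that $W_n\xrightarrow{d}aW$ in $D[-K,K]$. If $a=0$, this follows from the first inequality in (4.5), since $\sigma^2p$ is continuous and vanishes at $0$.

Suppose $a>0$. List the observations with $X_i>-Kn^{-1/3}$ in increasing order of $X_i$. Let $\xi_{nk}$ be $n^{-1/3}$ times the error of the $k$th one, or $0$ if there is none. Let $\mathcal F_{nk}$ be generated by all the $X_i$ and $\xi_{n1},\dots,\xi_{nk}$, and let $k_n(s)$ count the $X_i$ in $I=(-Kn^{-1/3},(s-K)n^{-1/3}]$. Then

$$\sum_{k\le k_n(s)}\xi_{nk}=W_n(s-K)-W_n(-K).$$

The first sum in (F1) is $n^{-2/3}\sum_i\sigma^2(X_i)1(X_i\in I)$. By (A3) and (A4), its mean is $n^{1/3}\int_I\sigma^2p\to a^2s$, and its variance is at most $n^{-1/3}\int_I\sigma^4p\to0$. The second sum has mean

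$$n^{1/3}\int_IE[\varepsilon^21(|\varepsilon|>\eta n^{1/3})|X=x]\,p(x)\,dx,$$

which tends to $0$ by (A5). Thus (F1) applies, and subtracting the value at $s=K$ proves the claim. By (4.9), $Z_n\xrightarrow{d}Z$ in $D[-K,K]$.

*The maximizer.* Let $T=\arg\max_tZ(t)$, as provided by (F2). Let $B=[-K,K]$, and let $A$ be a closed set that meets $B$. Since $Z$ is continuous, the suprema of $Z_n$ over $A\cap B$ and over $B$ converge jointly in distribution. The portmanteau theorem gives

$$\limsup_n\Pr(t_n\in A\cap B)\le\limsup_n\Pr\Big(\sup_{A\cap B}Z_n\ge\sup_BZ_n\Big)\le\Pr\Big(\sup_{A\cap B}Z\ge\sup_BZ\Big).\tag{4.10}$$

By uniqueness of $T$, the right side is at most $\Pr(T\in A)+\Pr(|T|>K)$. Letting $K\to\infty$ and using tightness, we get $\limsup_n\Pr(t_n\in A)\le\Pr(T\in A)$ for every closed $A$. That is, $t_n\xrightarrow{d}T$.

Finally, $Z_n(t_n)=\sup_BZ_n$ unless $|t_n|>K$, and $Z(T)=\sup_BZ$ unless $|T|>K$. Letting $n$ and then $K$ tend to infinity gives $Z_n(t_n)\xrightarrow{d}Z(T)$. $\square$

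PROOF OF THEOREM 2.2. We have $\mathrm{RSS}_1=n\{\Gamma_n(\hat d_n)-\Gamma_n(0)\}$ and $\mathrm{RSS}_0-\mathrm{RSS}_1=nR_n(0)=O_p(1)$. As $2|\beta_l^0-\beta_u^0|=4$, the limits of these two statistics follow from (4.8) and Lemma 4.1.

For $\mathrm{RSS}_2$, put $m_n=(\tilde\beta_l+\tilde\beta_u)/2$ and $H_n=G_n-m_nF_n$. Then

$$S_n(\tilde\beta_l,\tilde\beta_u,0)-S_n(\tilde\beta_l,\tilde\beta_u,d)=2n(\tilde\beta_l-\tilde\beta_u)\{H_n(d)-H_n(0)\}.$$

By (4.7), $\tilde\beta_l-\tilde\beta_u\xrightarrow{p}2$ and $m_n=O_p(n^{-1/2})$. So $H_n\to G$ uniformly in probability. Since $G$ is continuous on $[-\infty,\infty]$ with unique maximizer $0$, maximizers of $H_n$ tend to $0$ in probability. Moreover $m_n\{F_n(d)-F_n(0)\}=O_p(\rho_n(d))$. By (4.3) and (4.6), Lemma 4.1 applies with $\kappa=b_0>0$ and gives the stated limit. $\square$

PROOF OF PROPOSITION 3.1. The derivation of (4.8) did not use $b>0$, and neither the local limit nor (4.10) used $\kappa>0$. Apply (4.10) with $H_n=\Gamma_n/4$, $Z=aW$ and $A=[-L,L]$, where $0<L<K$:

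$$\limsup_n\Pr(n^{1/3}|\hat d_n|\le L)\le\Pr\Big(\sup_{|t|\le L}W(t)\ge\sup_{|t|\le K}W(t)\Big).$$

The right side tends to $0$ as $K\to\infty$, because $W$ is almost surely unbounded above. $\square$
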